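# Condensation Temperature of Confined and Non-interacting Bose Particles beyond All Orders of the Finite-Size Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The condensation temperature of $N$ ideal bosons in a three-dimensional harmonic trap of arbitrary frequencies is determined beyond all orders in $N^{-1/3}$. We prove that the finite-size series diverges for every trap and every $N$, and we find the growth of its coefficients. For large $N$, the temperature equals a Borel sum of this series plus a convergent series of exponentially small terms. Truncation near order $4\pi^2k_BT/\hbar\omega_{\max}$ leaves an error governed by $\exp(-4\pi^2k_BT/\hbar\omega_{\max})$, whose prefactor we calculate. The results cover the saturation temperature and the temperature of a given condensate fraction in the grand canonical ensemble. In the canonical ensemble they hold up to an error $\exp(-{\rm const}\,N^{2/3})$.

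PACS numbers: 05.30.Jp, 03.75.Hh, 02.30.Lt

Keywords: Bose-Einstein condensation, Finite-size shift, Borel summation

---

Trapped condensates [1,2] contain finitely many atoms, and this moves the condensation temperature away from its bulk value $T_0$. The leading shift, of relative order $N^{-1/3}$, was found by Grossmann and Holthaus [3] and by Ketterle and van Druten [4]. The particle number has been expanded by Mellin transforms [5] and by the Euler-Maclaurin formula [6]. Kim [7] used the integral representation of the Bose functions to give a closed formula for the shift. It keeps the two leading powers of the temperature and is therefore correct to first order. Higher corrections were discussed in Refs. [8–10]. The furthest result we know is that of Noronha [11], who defined the temperature by a given condensate fraction and expanded it through third order in a general harmonic trap. To our knowledge, it has not been decided whether this series converges or how the temperature can be recovered from it.

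In this paper, we answer both questions. We first derive an exact formula for the number of excited particles, valid for all frequency ratios. We then solve it for the temperature, with control of the exponentially small terms. For the isotropic trap at vanishing chemical potential, the first step reduces to known transformations of Lambert series, which go back to Wigert [12]. Dorigoni and Kleinschmidt [13] described their Borel summation, including exponential terms that survive when the asymptotic tail vanishes. Residue sums with several periods are familiar from multiple sine functions [14], and general theorems on the inversion of divergent series are given in Refs. [15,16]. Our tools, the Abel-Plana formula [17] and the Cauchy-Heine integral [18], are classical. The new results are statements (i)–(iv) below.

Consider $N$ non-interacting bosons in a trap with frequencies $\omega_1\ge\omega_2\ge\omega_3>0$. We set $\hbar=k_B=\omega_1=1$ and write

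$$\Omega=\omega_1\omega_2\omega_3,\qquad \sigma=\omega_1+\omega_2+\omega_3 .$$

Energies are measured from the ground level, so $\varepsilon_{\bf n}={\bf n}\cdot\boldsymbol\omega$, and the chemical potential is $\mu=-a$. In the grand canonical ensemble $N=N_0+N_e$, where

$$N_0=\frac1{e^{a/T}-1},\qquad N_e(T,a)=\sum_{{\bf n}\ne0}\frac1{e^{(\varepsilon_{\bf n}+a)/T}-1}=\sum_{k=1}^\infty F(k/T). \tag{1}$$

The sum $N_e$ exists for all $a>-\omega_3$, and

$$F(t)=e^{-at}\Big[\prod_{j=1}^3\frac1{1-e^{-\omega_jt}}-1\Big]=\sum_{n\ge-3}f_nt^n\qquad(0<|t|<2\pi). \tag{2}$$

The $f_n$ are polynomials in $a$. With $p=\sigma/2-a$, the first four are

$$f_{-3}=\frac1\Omega,\quad f_{-2}=\frac p\Omega,\quad f_{-1}=\frac{12p^2-\sum_j\omega_j^2}{24\Omega},\quad f_0=\frac{p\,(4p^2-\sum_j\omega_j^2)}{24\Omega}-1. \tag{3}$$

Let $R(t)=F(t)-\sum_{n=-3}^0f_nt^n$. This function vanishes at $t=0$. Its poles are $t=\pm iy$, where $y$ runs over the set $\mathcal P$ of numbers $2\pi l/\omega_j$ with $l=1,2,\dots$.

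To convert the sum in Eq. (1) into integrals, fix $0<\varphi<\pi/2$ with $|a|\tan\varphi<2\pi T$. Let $K$ be a positive integer and $X=(K+\frac12)/T$. We integrate $(T/2i)\cot(\pi Tt)R(t)$ around the triangle with vertices $0$ and $X(1\pm i\cot\varphi)$, which gives $\sum_{k\le K}R(k/T)$. In the upper and lower half-planes we insert

$$\cot\pi z=\mp i\Big[1+\frac2{e^{\mp2\pi iz}-1}\Big].$$

The constant in the bracket contributes $T\int_0^XR\,dt$. The remaining part of the vertical side contributes

$$iT\int_0^{X\cot\varphi}\frac{R(X+iy)-R(X-iy)}{e^{2\pi Ty}+1}\,dy .$$

This tends to zero, because $R(t)\to-f_0$ uniformly as ${\rm Re}\,t\to\infty$.

We now restore the four subtracted powers and use $\sum_{k\le K}1/k=\ln K+\gamma+o(1)$. The terms that grow with $K$ cancel. With $w(y)=1/(e^{2\pi Ty}-1)$ and the rays $\Gamma_\pm=\{\arg y=\pm\varphi\}$, the limit is

$$N_e=E(T,a)+iT\int_{\Gamma_-}R(iy)w(y)\,dy-iT\int_{\Gamma_+}R(-iy)w(y)\,dy, \tag{4}$$

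where

$$E(T,a)=\zeta(3)f_{-3}T^3+\zeta(2)f_{-2}T^2+\big[f_{-1}(\ln T+\gamma)+I(a)\big]T-\frac{f_0}2, \tag{5}$$

$$I(a)=\lim_{\eta\to0}\Big[\int_\eta^\infty F(t)\,dt-\frac{f_{-3}}{2\eta^2}-\frac{f_{-2}}\eta+f_{-1}\ln\eta\Big]. \tag{6}$$

The function $I(a)$ is holomorphic for ${\rm Re}\,a>-\omega_3$.

Next we move both integrals in Eq. (4) onto the same ray. Define

$$B_\pm=T\int_{\Gamma_\pm}h(y)w(y)\,dy,\qquad h(y)=i\,[R(iy)-R(-iy)]. \tag{7}$$

Note that $F(\pm iy)=\pm ie^{\pm ipy}/\Pi(y)-e^{\mp iay}$, where $\Pi(y)=\prod_j2\sin(\omega_jy/2)$. Since $\mathcal P$ consists of three arithmetic progressions, there are numbers $Y\to\infty$ that keep a fixed distance from $\mathcal P$. On the segments ${\rm Re}\,y=Y$ between the rays, the integrands are exponentially small in $Y$ by the choice of $\varphi$. The residue theorem then gives, for all $T>0$ and $a>-\omega_3$,

$$N_e(T,a)=E(T,a)+B_\pm(T,a)+D_\pm(T,a), \tag{8}$$

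$$D_\pm=\mp2\pi iT\sum_{y\in\mathcal P}{\rm Res}\;\frac{e^{\pm ipy}}{\Pi(y)\,(e^{2\pi Ty}-1)}. \tag{9}$$

The sum is the limit of the partial sums over $y<Y$. With this grouping it converges for all frequency ratios, and no Diophantine condition is needed.

For example, in the isotropic trap $I(0)=-19/24$ [11], and the real part of Eq. (8) is

$$N_e(T,0)=\zeta(3)T^3+\tfrac32\zeta(2)T^2+\big(\ln T+\gamma-\tfrac{19}{24}\big)T+\tfrac5{16}+{\rm Re}\,B_+-6\pi^2T^2\sum_{n\ge1}d_1(n)e^{-4\pi^2nT}, \tag{10}$$

where $d_1(n)$ is the sum of the divisors of $n$.

We need three properties of $B_\pm$ and $D_\pm$ at large complex $T=1/\beta$. All three hold uniformly for $a$ in a bounded complex set.

First, $|h(y)|\le C|y|e^{C|y|}$ on any fixed non-real ray. Turning the ray in Eq. (7) to $\arg y=\pi/4$ or $3\pi/4$ continues $B_+$ holomorphically to small $\beta$ with $-\pi/6\le\arg\beta\le7\pi/6$. Likewise, $B_-$ continues to the complex conjugate sector. We expand $h$ at the origin and use $\int_0^\infty y^nw\,dy=n!\,\zeta(n+1)/(2\pi T)^{n+1}$. On these sectors this gives

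$$B_\pm\sim\sum_{n\ge1}\zeta(-n)f_nT^{-n}. \tag{11}$$

Thus $E$ together with the series (11) is the usual high-temperature expansion of $N_e$.

Second, let $m\in\{1,2,3\}$ be the number of frequencies equal to $\omega_1$. The first point of $\mathcal P$ is $y=2\pi$, and near it

$$\Pi(y)\simeq(2\pi-y)^m\prod_{j>m}2\sin\pi\omega_j .$$

For $|\arg T|\le\pi/6$, write the residue sum as an integral over $\Gamma_\pm$ with small fixed $\varphi$, and move the contour just past $y=2\pi$. The remaining integral is exponentially smaller than $e^{-4\pi^2T}$. Hence

$$D_\pm=\pm iQ\,(2\pi T)^me^{\pm2\pi ip}e^{-4\pi^2T}\,[1+O(1/T)],\qquad \frac1Q=(m-1)!\prod_{j>m}2\sin\pi\omega_j>0. \tag{12}$$

Third, for $|\arg T|\le\pi/6$ the two functions $B_\pm$ differ by

$$\Delta(T,a)\equiv B_+-B_-=D_--D_+=4\pi iT\sum_{y\in\mathcal P}{\rm Res}\;\frac{\cos py}{\Pi(y)\,(e^{2\pi Ty}-1)}. \tag{13}$$

Since $h$ is odd, $B_\pm(T,a)=-B_\mp(-T,a)$. Near the negative $T$ axis the difference $B_+-B_-$ is therefore $\Delta(-T,a)$.

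A finite system has no sharp transition, so its condensation temperature needs a definition. We treat several definitions together. Given $M>0$ and parameters $\alpha,\lambda\ge0$, let $T_c$ be the solution of

$$N_e(T,xT)=M,\qquad x=\alpha b+\ln(1+\lambda b^3),\qquad \frac1b=T_*\equiv\Big(\frac{\Omega M}{\zeta(3)}\Big)^{1/3}. \tag{14}$$

The solution is unique, because at fixed $x$ the left side increases from $0$ to $\infty$. Equation (14) contains the following cases.

(a) The saturation temperature, as in Refs. [3,4,7], has $M=N$ and $\alpha=\lambda=0$. Then $T_*=T_0$.

(b) The temperature at which the grand canonical condensate fraction is $\kappa\in(0,1)$, as in Ref. [11], has $M=(1-\kappa)N$, $\alpha=0$ and $\lambda=(1-\kappa)\Omega/\kappa\zeta(3)$.

(c) The temperature at which the grand canonical condensate number is $N_0$ has $M=N-N_0$, $\lambda=0$ and $\alpha=T_*\ln(1+1/N_0)$.

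From now on the trap and $\lambda$ are fixed, and $\alpha$ lies in a bounded interval. The constants in our estimates are uniform in $\alpha$. In case (c) this allows all $N_0\ge{\rm const}\,N^{1/3}$, which includes the critical region $N_0\sim N^{1/2}$.

The finite-size series is obtained by replacing $N_e$ in Eq. (14) with $E$ plus the series (11). We put $T=u/b$ and $\ln T=L+\ln u$, and solve for $u$ in powers of $b$ at fixed $L$. This gives

$$T_c\sim T_*\sum_{k=0}^\infty P_k(L)\,T_*^{-k},\qquad L=\ln T_*, \tag{15}$$

where the $P_k$ are polynomials, with $P_0=1$ and $P_1=-\delta$. The constant $\delta$ and three further quantities are defined by

$$\delta=\frac{\zeta(2)(\sigma-2\alpha)}{6\zeta(3)},\quad \vartheta=\pi(\sigma-2\alpha),\quad c=\frac{(2\pi)^m\Omega Q}{3\zeta(3)},\quad \mathcal E=c\,T_*^{m-2}e^{-4\pi^2(T_*-\delta)}. \tag{16}$$

For $\alpha=0$, $\delta$ is the shift found in Refs. [3,4], and

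$$P_2=\delta^2-\frac{\Omega}{3\zeta(3)}\big[f_{-1}(L+\gamma)+I\big]_{a=0}.$$

In the isotropic trap $P_2=0.5276-0.2773L$, in agreement with Ref. [11]. The formula of Ref. [7] lacks this logarithm.

Our results are the following.

**(i)** *For every fixed real $L$, as $k\to\infty$,*

$$P_k(L)=\frac c\pi\,\frac{\Gamma(k+m-3)}{(4\pi^2)^{k+m-3}}\Big\{\big[e^{4\pi^2\delta}+(-1)^ke^{-4\pi^2\delta}\big]\cos\vartheta+O(1/k)\Big\}. \tag{17}$$

*If $\alpha=0$, the series $\sum_kP_k(L)b^k$ has zero radius of convergence for every trap, every $\lambda\ge0$ and every real $L$, even when $\cos\vartheta=0$. In cases (a) and (b), the series (15) thus diverges for every $N$.*

**(ii)** *At fixed $L$, the series $\sum_kP_k(L)b^k$ is Borel summable in the directions $\arg b=\pm\pi/2$. Let $T^\pm$ be $T_*$ times these sums, continued to $b=1/T_*$ and taken at $L=\ln T_*$. Put $\Phi(T)=(E+B_+)(T,xT)-M$. For all sufficiently large $T_*$,*

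$$T_c=T^++\sum_{n=1}^\infty\frac1{n!}\,\frac{d^{\,n-1}}{dT^{\,n-1}}H(T)^n\bigg|_{T=T^+},\qquad H(T)=-\frac{(T-T^+)\,D_+(T,xT)}{\Phi(T)}. \tag{18}$$

*The series converges, and its $n$th term is at most $(C\mathcal E)^n$ in modulus. In particular,*

$$T_c-T^+=-ie^{i\vartheta}\mathcal E\,\big[1+O(\ln T_*/T_*)\big]. \tag{19}$$

**(iii)** *If the series (15) is cut after $n=4\pi^2T_*+O(1)$ terms, then as $T_*\to\infty$,*

$$T_c-T_*\sum_{k<n}P_k(\ln T_*)\,T_*^{-k}=\mathcal E\,\big[\sin\vartheta+O(T_*^{-1/2})\big]. \tag{20}$$

**(iv)** *Fix $\kappa\in(0,1)$, and let $T_\kappa^{\rm can}$ be the temperature at which the canonical condensate fraction equals $\kappa$. Let $T_c$ solve Eq. (14) with $M=(1-\kappa)N$ and $\alpha=\lambda=0$. Then for some $c_1>0$,*

$$T_\kappa^{\rm can}=T_c+O\big(e^{-c_1N^{2/3}}\big). \tag{21}$$

*This error is smaller than every power of $\mathcal E$. Hence $T_\kappa^{\rm can}$ has the same divergent series and satisfies Eqs. (19) and (20).*

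For the proofs, we treat $L$ as an independent real parameter. Put $\ell=1+|L|$ and $r=r_0/\ell$, where $r_0$ is a small constant. The constants below do not depend on $L$ unless $L$ is said to be fixed. Let $V_+$ be the sector $0<|b|<2r$, $-\pi/8<\arg b<9\pi/8$, and let $V_-$ be its complex conjugate. For $b\in V_\pm$ and $|u-1|\le1/10$, define

$$G_\pm(u,b)=\frac{\Omega b^3}{\zeta(3)}\,(E+B_\pm)-1,\qquad T=\frac ub,\quad \ln T=L+\ln u,\quad a=\frac{ux}b. \tag{22}$$

Here $a=\alpha u+O(b^2)$ is bounded. Also $|\arg u|<\pi/24$, so $\beta=b/u$ stays in the sector where $B_\pm$ is defined. Equations (5) and (11) give

$$G_\pm=u^3-1+\frac{\zeta(2)}{\zeta(3)}\,b\,u^2\Big(\frac\sigma2-\alpha u\Big)+O(\ell b^2),$$

and $\ell b^2=O(b)$. By Rouché's theorem, $G_\pm$ has exactly one zero $u_\pm(b)$ in the disc. It is holomorphic in $V_\pm$ and satisfies

$$u_\pm(b)=1-\delta b+O(\ell b^2). \tag{23}$$

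Cauchy's estimate shows that $\partial_uG_\pm=3+O(b)$ when $u=1+O(b)$. At fixed $L$, the polynomial $\sum_{k<n}P_kb^k$ solves $G_\pm=O(b^n)$ by Eq. (11). Therefore both $u_+$ and $u_-$ have the asymptotic series $\sum_kP_kb^k$.

The sectors $V_\pm$ overlap around the positive and the negative axis. There we set $j=u_+-u_-$. Since $G_+(u_+)=G_-(u_-)=0$,

$$-[3+O(b)]\,j=G_+(u_-)=\frac{\Omega b^3}{\zeta(3)}\,(B_+-B_-)\Big|_{u=u_-}.$$

Write $b=\pm s$ with $|\arg s|<\pi/8$. By Eq. (23), $\pm T=1/s\mp\delta+O(\ell s)$ and $a=\alpha+O(s)$. Equations (12) and (13) then yield

$$j(\pm s)=\pm2ic\,e^{\pm4\pi^2\delta}\,s^{3-m}e^{-4\pi^2/s}\,\big[\cos\vartheta+O(\ell s)\big]. \tag{24}$$

Let $U$ equal $u_+$ in the upper half-disc and $u_-$ in the lower one. We apply Cauchy's formula to both half-discs and add the results. For non-real $b$ with $|b|<r$,

$$U(b)=\frac1{2\pi i}\int_{-r}^r\frac{j(s)}{s-b}\,ds+\frac1{2\pi i}\oint_{|s|=r}\frac{U(s)}{s-b}\,ds .$$

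We expand $1/(s-b)$ to $n$ terms and use the uniqueness of asymptotic coefficients. For $|b|\le r/2$ this gives

$$P_k=\frac1{2\pi i}\int_{-r}^r\frac{j(s)}{s^{k+1}}\,ds+O(r^{-k}), \tag{25}$$

$$U(b)-\sum_{k<n}P_kb^k=\frac{b^n}{2\pi i}\int_{-r}^r\frac{j(s)\,ds}{s^n(s-b)}+O\big(|b/r|^n\big). \tag{26}$$

Equation (17) follows by inserting Eq. (24) into Eq. (25) and using

$$\int_0^\infty s^{2-m-k}e^{-4\pi^2/s}\,ds=\frac{\Gamma(k+m-3)}{(4\pi^2)^{k+m-3}}.$$

At fixed $L$, the term $O(\ell s)$ costs a factor $O(1/k)$, and extending the integral beyond $r$ costs $O(r^{-k})$.

Equation (26) also holds when the two radii $[0,\pm r]$ are turned by $\pi/10$ into the lower half-plane, with $U=u_+$ on the larger sector. By Eq. (24), at fixed $L$,

$$\Big|u_+(b)-\sum_{k<n}P_kb^k\Big|\le C^{n+1}\,n!\,|b|^n\qquad\Big(-\frac\pi{16}<\arg b<\frac{17\pi}{16}\Big).$$

Watson's theorem [18,19] states that a holomorphic function with such bounds, on a sector of opening greater than $\pi$, is uniquely determined by its series and is its Borel sum in the bisecting direction. The same argument applies to $u_-$. Thus $T^\pm=T_*u_\pm(1/T_*)$, where we note that $1/T_*<r/2$ for $L=\ln T_*$ and large $T_*$.

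We can now finish the proof of (i). Let $\alpha=0$. If $\cos\pi\sigma\ne0$, divergence follows from Eq. (17). Otherwise $\sigma=3/2$ or $5/2$, and so $m\le2$. Suppose that the series had a positive radius of convergence. Watson's theorem would give $u_+=u_-$. Then $\Delta(T,a)$ would vanish for all small $b>0$, with $T=1/b+O(1)$ real and $a=\lambda b^2[1+O(b)]$. We exclude this in three cases. In each, the first contributing pole in Eq. (13) exponentially dominates the rest.

- If $\lambda=0$, then $a=0$. The function $\cos(\sigma y/2)/\Pi(y)$ has a pole at $y=4\pi$, because $\cos2\pi\sigma=-1$. It therefore has a first positive pole $y_0$. To leading exponential order, its residue in Eq. (13) is a nonzero polynomial in $T$ times $e^{-2\pi Ty_0}$.
- If $\lambda>0$ and $m=1$, the residue at $y=2\pi$ is a nonzero constant times $\sin(2\pi a)\,w(2\pi)$. It is of exact order $b^2e^{-4\pi^2T}$.
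- If $\lambda>0$ and $m=2$, then at $y=2\pi$ the function $\cos py$ is $O(b^2)$ and its derivative is $\pm\sigma/2+O(b^2)$. The residue is a nonzero constant times $[1+O(b)]\,e^{-4\pi^2T}$.

In each case $\Delta\ne0$ for small $b$, which proves (i).

For (ii), take $L=\ln T_*$, so that $\Phi(T)=M\,G_+(T/T_*,b)$ and $\Phi(T^+)=0$. On the disc $|T-T^+|\le1$,

$$\Phi'(T)=\frac{3\zeta(3)}\Omega\,T_*^2\,[1+O(1/T_*)].$$

Hence $H$ is holomorphic there, and Eq. (12) gives $|H|\le C\mathcal E<1$ for large $T_*$. By Eq. (8), the defining equation (14) reads $\Phi+D_+=0$, which is the same as $T=T^++H(T)$. Its real solution lies in the disc. Indeed, Eqs. (5), (8), (11) and (12) show that $N_e(T,xT)-M$ changes sign within $O(\ell/T_*)$ of $T_*-\delta$.

Lagrange's theorem [20] states that, when $|H|<1$ on the boundary of this disc, the equation $T=T^++H(T)$ has exactly one root inside, given by the series (18). Cauchy's estimate bounds the $n$th term by $(C\mathcal E)^n/n$. The first term is $-D_+/\Phi'$ at $T^+$. Together with Eqs. (12) and (23), it gives Eq. (19).

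For (iii), note that $u_-$ is the complex conjugate of $u_+$ at real $b$. The real part of Eq. (19) gives

$$T_c-\tfrac12(T^++T^-)=\mathcal E\,\big[\sin\vartheta+O(\ln T_*/T_*)\big].$$

It remains to compare $(u_++u_-)/2$ with the partial sum. Averaging the two boundary values of Eq. (26) turns its integral into a principal value. Put $\Lambda=4\pi^2T_*$, so that $n=\Lambda+O(1)$. The term $(b/r)^n$ is $\exp[-(1+o(1))\Lambda\ln\Lambda]$ and is negligible.

On the negative half-axis $|s-b|\ge b$. By Eq. (24) and Stirling's formula, that part of the integral contributes

$$O\big(b^{3-m}\,\Gamma(n+m-4)\,\Lambda^{-(n+m-4)}\big)=O\big(b^{3-m}\Lambda^{-1/2}e^{-\Lambda}\big).$$

On the positive half-axis, write $j(s)=s^{3-m}e^{-4\pi^2/s}g(s)$. By Eq. (24), $g$ is bounded and holomorphic in a sector around this axis, so $sg'(s)$ is bounded as well. With $s=b/v$, the contribution is

$$\frac{b^{3-m}e^{-\Lambda}}{2\pi i}\;{\rm P}\!\!\int_{b/r}^\infty v^{\,n+m-4-\Lambda}\,e^{-\Lambda(v-1-\ln v)}\,g(b/v)\,\frac{dv}{1-v}. \tag{27}$$

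The exponent $n+m-4-\Lambda$ is bounded, and the region $|v-1|>1/2$ is exponentially small in $\Lambda$. For $0<z<1/2$, the numerators at $v=1+z$ and $v=1-z$ differ by $O\big((z+\Lambda z^3)e^{-\Lambda z^2/4}\big)$. The principal value is therefore $O(\Lambda^{-1/2})$. After multiplication by $T_*$, both half-axes contribute $O(\mathcal E\,T_*^{-1/2})$. This proves Eq. (20).

For (iv), we make quantitative the known agreement of the excited-state occupations in the two ensembles below the transition [21]. Let $\mathcal X$ be the sum of independent geometric variables with means $1/(e^{\varepsilon_{\bf n}/T}-1)$, ${\bf n}\ne0$. The canonical number of excited particles is distributed as $\mathcal X$ conditioned on $\mathcal X\le N$.

Take $|T-T_c|\le1$ and $\theta=\omega_3/2T$. Equations (5), (8), (11) and (12) give

$$\ln\langle e^{\theta\mathcal X}\rangle=\int_0^\theta N_e(T,-\theta'T)\,d\theta'\le\theta\,N_e(T,-\omega_3/2)=\theta\,\big[(1-\kappa)N+O(T^2)\big].$$

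For large $N$, the probability that $\mathcal X\ge q$ is thus at most $\exp\{-\theta[q-(1-\kappa/2)N]\}$. Since $\theta N$ is of order $N^{2/3}$, summing this bound over $q>N$ yields

$$\langle\mathcal X\mid\mathcal X\le N\rangle=N_e(T,0)+O\big(e^{-c_1N^{2/3}}\big). \tag{28}$$

Termwise differentiation of Eq. (1) gives $\partial_TN_e(T,0)\ge N_e(T,0)/T$, which is of order $T^2$. The left side of Eq. (28) therefore crosses $(1-\kappa)N$ within $O(e^{-c_1N^{2/3}})$ of $T_c$. The crossing is unique, because Sütő [22] proved that the canonical ground-state occupation of an ideal Bose gas is strictly increasing in $1/T$. This proves Eq. (21).

For the isotropic trap in cases (a) and (b), we have $m=3$, $Q=1/2$ and $\vartheta=3\pi$. Equation (17) becomes

$$P_k\simeq-\frac{4\pi^2}{3\zeta(3)}\,\frac{(k-1)!}{(4\pi^2)^k}\Big[e^{\pi^4/3\zeta(3)}+(-1)^ke^{-\pi^4/3\zeta(3)}\Big]. \tag{29}$$

All late coefficients are negative. The factor $(4\pi^2)^{-k}$ delays the divergence to very high order, which is consistent with the high accuracy of the low-order formulas in Ref. [11].

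Anisotropy enters through the phase $\vartheta=\pi(\omega_1+\omega_2+\omega_3)/\omega_1$, for $\alpha=0$. Its cosine controls the leading divergence, while its sine controls the truncation error. By Eqs. (24) and (25), the terms near $n=4\pi^2T_*$ are $O(\mathcal E\,T_*^{-1/2})$. Whenever $\sin\vartheta\ne0$, the true error thus exceeds the first omitted term by a factor of at least order $N^{1/6}$. In a disc-shaped trap with frequencies in the ratio $4:1:1$, the leading term of Eq. (17) even vanishes, while the error in Eq. (20) is asymptotic to $-\mathcal E$.

We have expressed the condensation temperature of a harmonically trapped ideal Bose gas exactly, as a Borel sum plus a convergent series of exponentially small terms. The finite-size expansion, previously carried to third order, diverges in every trap, yet its partial sums approximate the temperature with an error exponentially small in $N^{1/3}$. The identity (8) holds at every temperature. The estimates for $T_c$ concern large $N$ at fixed frequency ratios, and their constants are not uniform when two frequencies approach each other or a ratio tends to zero. The exponential terms lie far below experimental resolution, and interactions were not included.

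---

[1] M. H. Anderson, J. R. Ensher, M. R. Matthews, C. E. Wieman, and E. A. Cornell, Science **269**, 198 (1995).

[2] K. B. Davis *et al.*, Phys. Rev. Lett. **75**, 3969 (1995).

[3] S. Grossmann and M. Holthaus, Phys. Lett. A **208**, 188 (1995).

[4] W. Ketterle and N. J. van Druten, Phys. Rev. A **54**, 656 (1996).

[5] K. Kirsten and D. J. Toms, Phys. Rev. A **54**, 4188 (1996).

[6] H. Haugerud, T. Haugset, and F. Ravndal, Phys. Lett. A **225**, 18 (1997).

[7] S.-H. Kim, arXiv:cond-mat/0610221 (2006).

[8] B. Klünder and A. Pelster, Eur. Phys. J. B **68**, 457 (2009); arXiv:0806.2960.

[9] A. Jaouadi, M. Telmini, and E. Charron, Phys. Rev. A **83**, 023616 (2011).

[10] M. Xie, arXiv:1904.06494.

[11] J. M. B. Noronha, Phys. Lett. A **380**, 485 (2016); arXiv:1603.07975.

[12] S. Wigert, Acta Math. **41**, 197 (1916).

[13] D. Dorigoni and A. Kleinschmidt, Commun. Number Theory Phys. **15**, 1 (2021); arXiv:2001.11035.

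[14] A. Narukawa, Adv. Math. **189**, 247 (2004).

[15] M. Borinsky, arXiv:1603.01236.

[16] N. Nikolaev, Enseign. Math. **70**, 251 (2024).

[17] A. A. Saharian, arXiv:0708.1187.

[18] W. Balser, *Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations* (Springer, New York, 2000).

[19] G. H. Hardy, *Divergent Series* (Clarendon, Oxford, 1949), Chap. VIII.

[20] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge University Press, Cambridge, 1927), Sec. 7.32.

[21] H. D. Politzer, Phys. Rev. A **54**, 5048 (1996).

[22] A. Sütő, J. Phys. A **37**, 615 (2004).
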